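\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Conditions for size-independent synchronization\\ in arrays of coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identical nonlinear oscillators coupled over directed graphs are considered. It is asked whether the neighbourhood from which they synchronize can be chosen independently of the graph and of its size. Let $d_*$ be the radius of the largest open disc, tangent to the imaginary axis at the origin from the left, on which the master stability function is negative. It is shown that if each oscillator gives its neighbours a total weight of at most $d<d_*$, then one neighbourhood and one overshoot bound serve for all connected graphs, and the time to synchronize is of the order of the mixing time of the graph. For $d>d_*$ the neighbourhood shrinks exponentially on directed paths and polynomially on undirected trees, even when each of these networks passes the eigenvalue test. An example shows that the criterion fails for systems with two neutral directions.
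\end{abstract}

\section{Introduction}

Power grids, laser arrays and populations of pacemaker cells work because many similar oscillators settle on a common rhythm \cite{prk,db}. Such systems have many units, and their wiring is known only in part. A stability theorem is useful for them to the extent that its constants do not deteriorate as the network grows.

A basic problem is to tell how large a perturbation the common rhythm can absorb. The available results are of two kinds: (i) those obtained by linearization, which hold for any oscillator at any coupling strength but do not bound the perturbation; and (ii) those obtained by Lyapunov or comparison arguments, which give explicit regions but restrict the model. The standard result of the first kind is that synchrony is locally stable if the {\em master stability function} is negative at the nonzero eigenvalues of the interconnection \cite{pc,nm}. Results of the second kind need coupling that is strong relative to the connectivity of the graph \cite{wc,bbh,perv}, or contraction \cite{mrs}, or a model that obeys a maximum principle \cite{lfm}.

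What the master stability function says about finite perturbations of large networks has been disputed. Numerical studies \cite{mcga,sn} find small basins for non-normal interconnections, although the best networks according to the eigenvalue test are of this type. The comment \cite{nmp} stresses that the test still guarantees some neighbourhood for each fixed network, and \cite{fb} shows that several scalar measures of non-normality fail to rank networks. We know of no published criterion, outside the classes in (ii), for the neighbourhood to be independent of the network. The closest theorems treat localized perturbations, of phase oscillators on graphs with regular geometry \cite{br} and of oscillatory reaction--diffusion systems \cite{gs}, or bounded perturbations of waves and fronts in Euclidean space \cite{dr,drw}. They use the decay of the phase gradient in time. An arbitrary graph offers no such decay: a node that listens to two long paths with different phases sees a fixed difference for as long as the paths last.

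The difficulty is already present for the rotators
\begin{equation}\label{eq:rot}
\ddot\alpha_i+\beta\dot\alpha_i=\beta\Omega+\sum_{j\ne i}\gamma_{ij}\sin(\alpha_j-\alpha_i),\qquad \beta,\Omega>0 .
\end{equation}
They pass the eigenvalue test on every connected undirected graph and on every directed path, whatever the weights. We shall see that they nevertheless have a network-independent neighbourhood when the sums $\sum_{j\neq i}\gamma_{ij}$ are bounded by a number $d<\beta^2/2$, and that they have none when $d>\beta^2/2$. In general the place of $\beta^2/2$ is taken by a number $d_*$ that is read off the master stability function. Our main contributions are the following parts of Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] For $d<d_*$ the neighbourhood and the overshoot are independent of the network. The coupling need not be weak, strong, symmetric or balanced.
\item[(b)] For $d<d_*$ the time to synchronize is comparable to the time that single integrators need on the same graph.
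\item[(d,e)] For $d>d_*$ there is no such neighbourhood, even among directed paths or among undirected trees.
\end{itemize}

The proof has points of contact with Tuna's work on linear arrays \cite{tuna}. He puts a neutrally stable system in coordinates in which a quadratic Lyapunov function of the bare consensus equation also serves for the array, so that no lower bound on the coupling is needed. He finds the limits of graph-independent design with long directed cycles. An oscillator is neutrally stable along its orbit, and one step in our proof of (a) resembles the first idea. We use the second for the negative results. The Lyapunov matrix of \cite{tuna} depends on the graph and gives no uniform estimate. We work with the variance of a random walk, chosen so that a change of coordinates, polynomial in the interconnection, makes the phases follow that walk up to summable errors. Three other tools are borrowed. The Fourier estimates are those of maximum-norm stability theory for difference schemes \cite{th,btw}. Giving each oscillator its own clock is a discrete form of phase modulation \cite{dsss,dr}. Controlling quadratic gradient terms by a space-time integral, in place of pointwise decay, is in the spirit of \cite{kt}.

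Section~\ref{sec:not} fixes notation and Section~\ref{sec:main} states the problem and the main theorem. Its positive parts are proved in Section~\ref{sec:pos} and its negative parts in Section~\ref{sec:neg}. Section~\ref{sec:two} shows that a second neutral direction destroys the result.

\section{Notation and definitions}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $\one$ for the vector of ones. For $\xi=(\xi_1,\dots,\xi_p)$ with $\xi_i\in\Real^n$, let $|\xi|\in\Real^p$ be the list of the norms $|\xi_i|$ and let $\|\xi\|:=\max_i|\xi_i|$. Inequalities between vectors or matrices, and squares of vectors in $\Real^p$, are taken entrywise.

For $u\in\Real^p$ let $\osc u:=\max_iu_i-\min_iu_i$. For a row-stochastic matrix $R$ let $\kappa(R)$ be the maximum of $\osc(Ru)/\osc u$ over nonconstant $u$. This coefficient is submultiplicative, and \cite{seneta}
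\begin{equation}\label{eq:dob}
1-\kappa(R)=\min_{i,j}\sum_l\min\{R_{il},R_{jl}\}.
\end{equation}

An {\em interconnection} is a matrix $\Gamma=[\gamma_{ij}]\in\Real^{p\times p}$, $p\ge2$, with nonnegative off-diagonal entries and zero row sums. Node $i$ {\em listens} to node $j\neq i$ if $\gamma_{ij}>0$. We call $\Gamma$ {\em connected} if some node can be reached from every other node along such edges. Let $\G_d$ be the set of connected interconnections, of all sizes, with $\max_i|\gamma_{ii}|\le d$. The {\em mixing time} of $\Gamma\in\G_d$ is
\[
t_\Gamma:=\min\{t\ge0:\kappa(e^{t\Gamma})\le1/2\}.
\]
It is finite by connectedness. The diagonal of $e^{t\Gamma}$ is at least $e^{-dt}$, so $t_\Gamma\ge d^{-1}\ln(4/3)$.

For an entire matrix function $B(z)=\sum_kB_kz^k$ and a stochastic matrix $P$ put
\[
\|B\|_1:=\sum_k|B_k|,\qquad B(P):=\sum_kP^k\otimes B_k .
\]
The map $B\mapsto B(P)$ respects products, and $|B(P)\xi|\le\sum_k|B_k|P^k|\xi|$.

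\section{Problem statement and main theorem}\label{sec:main}

Consider the array
\begin{equation}\label{eq:array}
\dot x_i=f(x_i)+\sum_{j\ne i}\gamma_{ij}h(x_i,x_j),\qquad x_i\in\Real^n,\quad i=1,\dots,p .
\end{equation}

\noindent{\bf (A1)} The maps $f$ and $h$ are $C^2$ and $h(x,x)=0$. The equation $\dot x=f(x)$ has a nonconstant solution with $\phi(t+T)=\phi(t)+\omega$, where $T>0$, $f(x+\omega)=f(x)$ and $h(x+\omega,x'+\omega)=h(x,x')$.
\medskip

A limit cycle has $\omega=0$, and $\omega\ne0$ admits rotators. In both cases $f$, $h$ and their first two derivatives are bounded when their arguments stay within a fixed distance of a common point of $\phi$. The distance to the synchronous orbit is
\[
\dist(x):=\min_{s\in\Real}\|x-\one\otimes\phi(s)\| .
\]
Let $A(t):=Df(\phi(t))$ and $M(t):=D_2h(\phi(t),\phi(t))$. The linearized array is
\begin{equation}\label{eq:lin}
\dot\xi=(I\otimes A(t)+\Gamma\otimes M(t))\xi .
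\end{equation}
For complex $\lambda$ let $F(\lambda)$ be the transition matrix of $A(t)+\lambda M(t)$ from time $0$ to time $T$. The master stability function is $\Lambda(\lambda):=T^{-1}\ln\rho(F(\lambda))$, where $\rho$ is the spectral radius.

\medskip
\noindent{\bf (A2)} The eigenvalue $1$ of $F(0)$ is algebraically simple, and the other eigenvalues lie in the open unit disc.

\noindent{\bf (A3)} $\Lambda$ does not vanish identically near $\lambda=0$.
\medskip

Assumption (A2) says that the orbit is exponentially stable. If (A3) fails, then $1$ is an eigenvalue of $F(\lambda)$ for every $\lambda$, and no network passes the eigenvalue test.

\begin{definition}
The oscillators {\em synchronize uniformly} over a set of interconnections if there are $\delta,K>0$ with the following property. For every $\Gamma$ in the set, every solution of \eqref{eq:array} with $\dist(x(0))\le\delta$ satisfies $\dist(x(t))\le K\dist(x(0))$ for $t\geq0$, and $\dist(x(t))\to0$.
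\end{definition}

\begin{center}
{\em For which $d$ do the oscillators synchronize uniformly over $\G_d$?}
\end{center}

Let $D_d:=\{\lambda:|\lambda+d|<d\}$. These discs increase with $d$. Define
\[
d_*:=\sup\{d>0:\Lambda<0\text{ on }D_d\}\in[0,\infty],\qquad\sup\emptyset:=0 .
\]

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). If $0<d<d_*$, there are $\delta,K>0$ such that the following hold for every $\Gamma\in\G_d$.
\begin{itemize}
\item[(a)] Every solution with $\dist(x(0))\le\delta$ exists for all $t\ge0$ and satisfies, for some $s\in\Real$,
\[
\|x(t)-\one\otimes\phi(t+s)\|\le Ke^{-t/(Kt_\Gamma)}\dist(x(0)).
\]
\item[(b)] If $t_\Gamma\ge K$, there are solutions with $\dist(x(0))>0$ arbitrarily small and $\dist(x(t))\ge\dist(x(0))/3$ at some time $t\ge t_\Gamma/K$.
\end{itemize}
If $d>d_*$, there are $\varepsilon,c,K>0$ and an integer $k\geq2$ such that the following hold for all large $p$.
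\begin{itemize}
\item[(c)] On the directed cycle with $p$ nodes and weights $d$ the synchronous orbit is unstable.
\item[(d)] On the directed path with $p$ nodes and weights $d$, some solution with $\dist(x(0))\le Ke^{-cp}$ reaches distance $\varepsilon$.
\item[(e)] On a complete undirected $k$-ary tree with $p$ nodes and weights $d/(k+1)$, some solution with $\dist(x(0))\le Kp^{-c}$ reaches distance $\varepsilon$.
\end{itemize}
\end{theorem}

Thus the answer is yes below $d_*$ and no above it. Statement (c) is the cycle argument of \cite{tuna}, and we claim no novelty for it. The mechanism behind (d) is known in physics as convective instability \cite{dk}. The main work is in (a).

\begin{corollary}
If $h(x,x')=x'-x$, every oscillator satisfying (A1) and (A2) synchronizes uniformly over $\G_d$, for each $d>0$. For the rotators \eqref{eq:rot}, $d_*=\beta^2/2$.
\end{corollary}

\begin{proof}
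In the first case $F(\lambda)=e^{\lambda T}F(0)$, so $\Lambda(\lambda)=\re\lambda$ and $d_*=\infty$. In the second, $\Lambda(\lambda)$ is the largest real part of a root of $s^2+\beta s=\lambda$. It is negative exactly when $(\im\lambda)^2<-\beta^2\re\lambda$. This region contains $D_d$ if and only if $2d\le\beta^2$.
\end{proof}

\section{Cases when synchronization is uniform}\label{sec:pos}

Fix $0<d<d_*$. In this section the positive constants $C$, $c$ and those implied by $O(\cdot)$ depend only on $f$, $h$, $\phi$ and $d$, never on $\Gamma$ or $p$. They may change from line to line. For $\Gamma\in\G_d$ let
\[
P:=I+\Gamma/d,\qquad G(z):=F(d(z-1)).
\]
Then $P$ is stochastic and $G$ is entire with real coefficients. Substituting $P$ for $z$ in the Peano--Baker series shows that $G(P)$ is the transition matrix of \eqref{eq:lin} over one period. Let $v_0:=\dot\phi(0)$, so that $G(1)v_0=v_0$. Let $\ell_0$ be the row vector with $\ell_0G(1)=\ell_0$ and $\ell_0v_0=1$.

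\subsection{A random walk matched to the oscillator}

By (A2), the eigenvalue $1$ of $F(0)$ continues to a simple eigenvalue $e^{T\mu(\lambda)}$ of $F(\lambda)$ near $\lambda=0$. Here $\mu(\lambda)=\mu_1\lambda+\mu_2\lambda^2+\cdots$ is analytic with real coefficients, and $\Lambda=\re\mu$ near $0$.

\begin{lemma}\label{lem:coef}
We have $\mu_1>0$, $\mu_1+2\mu_2d>0$, and $\rho(G(z))<1$ for $|z|=1$, $z\ne1$.
\end{lemma}

\begin{proof}
Choose $d_1\in(d,d_*)$. The last claim holds because $\overline{D_d}\setminus\{0\}\subset D_{d_1}$. Every ray from $0$ into the open left half-plane starts inside $D_{d_1}$. Hence the first nonzero term $\mu_k\lambda^k$ of $\mu$ has nonpositive real part on that half-plane, which forces $k=1$ and $\mu_1>0$. On the boundary of $D_{d_1}$,
\[
0\ge\re\mu\big(d_1(e^{\ii\vartheta}-1)\big)=-\tfrac12d_1(\mu_1+2\mu_2d_1)\vartheta^2+O(|\vartheta|^3).
\]
So $\mu_1+2\mu_2d_1\ge0$. Together with $\mu_1>0$ and $d<d_1$ this gives $\mu_1+2\mu_2d>0$.
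\end{proof}

For $z$ near $1$ let $\chi(z):=e^{T\mu(d(z-1))}$, and let $\Pi(z)$ be the spectral projection of $G(z)$ for this eigenvalue. Then $\Pi(1)=v_0\ell_0$ and
\begin{equation}\label{eq:chi}
\ln\chi(e^{\ii\vartheta})=\ii\nu\vartheta-\tfrac12\sigma^2\vartheta^2+O(|\vartheta|^3),
\end{equation}
where $\nu:=Td\mu_1>0$ and $\sigma^2:=Td(\mu_1+2\mu_2d)>0$. Replacing $(T,\omega)$ by an integer multiple preserves the assumptions and leaves $\Lambda$ and $\mu$ unchanged. We may therefore assume that $\nu\ge2$ and $\sigma^2\ge2$.

Two laws on the nonnegative integers with mean $\nu-1$ are at hand. One is carried by the integers adjacent to $\nu-1$ and has variance at most $1/4$. The other is carried by $\{0,J\}$ and has large variance when $J$ is large. A mixture of the two has variance $\sigma^2-1$ and positive mass at $0$. Let $\tilde q$ be its generating polynomial and put
\[
q(z):=e^{z-1}\tilde q(z)=\sum_kq_kz^k,\qquad Q:=q(P).
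\]
The law $(q_k)$ has mean $\nu$ and variance $\sigma^2$, and $q_0,q_1>0$. Hence
\begin{equation}\label{eq:match}
q(z)-\chi(z)=O((z-1)^3),\qquad|q(e^{\ii\vartheta})|\le e^{-c\vartheta^2}\quad(|\vartheta|\le\pi).
\end{equation}
The matrix $Q=e^{\Gamma/d}\tilde q(P)$ is stochastic, and
\begin{equation}\label{eq:mix}
\kappa(Q^N)\le\kappa(e^{N\Gamma/d})\le2^{1-N/(dt_\Gamma)} .
\end{equation}

\begin{lemma}\label{lem:fourier}
(i) If $B$ is a fixed entire matrix function with $B(z)\Pi(z)=O((z-1)^3)$, then $\sum_{N\geq0}\|BG^N\|_1<\infty$.

(ii) $\|G^N-q^Nv_0\ell_0\|_1\le CN^{-1/4}$ for $N\ge1$.
\end{lemma}

\begin{proof}
Evaluate all functions at $z=e^{\ii\vartheta}$, $|\vartheta|\le\pi$, and write $\partial_N:=\partial_\vartheta-\ii\nu N$. Let $X$ be entire and $L\ge1$. The Cauchy--Schwarz inequality with weights $1+(k-\nu N)^2/L^2$, followed by Parseval's identity, gives
\begin{equation}\label{eq:carlson}
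\|X\|_1\le CL^{1/2}\big(\|X\|_{L^2}+L^{-1}\|\partial_NX\|_{L^2}\big).
\end{equation}

Fix a small $\vartheta_0>0$. For $|\vartheta|\le\vartheta_0$ and $N\geq1$ we have $G^N=\chi^N\Pi+(G(I-\Pi))^N$. On this arc the spectral radius of $G(I-\Pi)$ is bounded by a number less than $1$. By Lemma~\ref{lem:coef} the same is true of $G$ for $|\vartheta|\ge\vartheta_0$. Cauchy's formula shows that the $N$th powers of these matrices, and their derivatives in $\vartheta$, are $O(e^{-cN})$. Only the term $\chi^N\Pi$ remains. By \eqref{eq:chi},
\[
|\chi^N|\le e^{-cN\vartheta^2},\qquad|\partial_N\chi^N|\le CN|\vartheta|e^{-cN\vartheta^2}\qquad(|\vartheta|\le\vartheta_0).
\]
The function $q^N$ obeys the same bounds on the whole circle.

For (i), the function $\chi^NB\Pi$ is bounded by $C|\vartheta|^3e^{-cN\vartheta^2}$, and its image under $\partial_N$ by $C(\vartheta^2+N\vartheta^4)e^{-cN\vartheta^2}$. The $L^2$ norms are $O(N^{-7/4})$ and $O(N^{-5/4})$. Taking $L=N^{1/2}$ in \eqref{eq:carlson} gives $\|BG^N\|_1=O(N^{-3/2})$.

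For (ii), \eqref{eq:match} bounds $\chi^N\Pi-q^N\Pi(1)$ by $C(|\vartheta|+N|\vartheta|^3)e^{-cN\vartheta^2}$. Its image under $\partial_N$ is bounded by $C(1+N|\vartheta|)e^{-cN\vartheta^2}$. The $L^2$ norms are $O(N^{-3/4})$ and $O(N^{1/4})$. Take $L=N$.
\end{proof}

\subsection{The linearized array with forcing}

For a sequence $g(0),g(1),\dots$ in $\Real^p$ or $(\Real^n)^p$ define
\[
[g]:=\sup_{N\ge1}\Big\|\sum_{s<N}Q^{N-1-s}|g(s)|\Big\| .
\]
This is a norm, monotone in $|g|$, and $\|g(s)\|\le[g]$, with equality if $g(s)$ is the only nonzero term. Delaying a sequence does not change its norm. Since $P$ is stochastic and commutes with $Q$, we also have $[P^k|g|]\le[g]$. Consequently, for entire functions $B^{(0)},B^{(1)},\dots$,
\begin{equation}\label{eq:conv}
w(N)=\sum_{s\le N}B^{(N-s)}(P)g(s)\quad\Longrightarrow\quad[w]\le[g]\sum_N\|B^{(N)}\|_1 .
\end{equation}

Let $S:=\sum_{k\ge0}2^{-k-1}P^k$. Split each component of $\xi\in(\Real^n)^p$ as $\xi_j=\theta_jv_0+r_j$, with $\theta_j:=\ell_0\xi_j$. The {\em disagreement seen from node $i$} is
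\[
E(\xi)_i:=\sum_jS_{ij}\big(|r_j|^2+(\theta_j-\theta_i)^2\big).
\]

\begin{proposition}\label{prop:lin}
Let $\xi(N+1)=G(P)\xi(N)+g(N)$ and $b:=\|\xi(0)\|+[g]<\infty$. Then
\[
\sup_N\|\xi(N)\|\le Cb,\qquad[E(\xi)]\le Cb^2 .
\]
\end{proposition}

\begin{proof}
We first change coordinates. Near $z=1$ put $\hat v:=\Pi v_0$ and $\hat\ell:=\ell_0\Pi/(\ell_0\Pi v_0)$. Then $\Pi=\hat v\hat\ell$, $\hat\ell\hat v=1$ and $\hat\ell G=\chi\hat\ell$. Let $v(z)$ and $\ell(z)$ be the second-order Taylor polynomials of $\hat v$ and $\hat\ell$ at $1$. They have real coefficients. By \eqref{eq:match}, both
\[
B':=\ell G-q\ell\qquad\text{and}\qquad B'':=I-v\ell
\]
satisfy the hypothesis of Lemma~\ref{lem:fourier}(i). Since
\[
\xi(N)=G(P)^N\xi(0)+\sum_{s<N}G(P)^{N-1-s}g(s),
\]
\eqref{eq:conv} gives $[B'(P)\xi]+[B''(P)\xi]\le Cb$. The corrected phases $u:=\ell(P)\xi\in\Real^p$ therefore obey a forced consensus iteration,
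\[
u(N+1)=Qu(N)+e(N),\qquad e:=B'(P)\xi+\ell(P)g,\qquad[e]\le Cb .
\]
In particular $\|u(N)\|\le\|u(0)\|+[e]\le Cb$.

Next comes the Lyapunov inequality. Let $\E(u)_i:=\sum_jP_{ij}(u_j-u_i)^2$. As $Q_{ii}\ge q_0$ and $Q_{ij}\ge q_1P_{ij}$,
\[
\big(Qu^2-(Qu)^2\big)_i=\tfrac12\sum_{j,l}Q_{ij}Q_{il}(u_j-u_l)^2\ge q_0q_1\E(u)_i .
\]
Also $u(s+1)^2\le(Qu(s))^2+Cb|e(s)|$. Hence
\[
q_0q_1\E(u(s))\le Qu(s)^2-u(s+1)^2+Cb|e(s)| .
\]
Multiply by $Q^{N-1-s}$ and sum over $s<N$. The first two terms on the right telescope to at most $Q^Nu(0)^2$. Thus
\begin{equation}\label{eq:energy}
[\E(u)]\le Cb^2 .
\end{equation}

Finally we return to $\xi$. Write $v(z)=v_0+(z-1)v_1(z)$, with $v_1$ of degree at most one. Then
\[
\xi=u\otimes v_0+w,\qquad w:=v_1(P)(P-I)u+B''(P)\xi .
\]
This gives $\|\xi(N)\|\le Cb$. Jensen's inequality gives $((P-I)u)^2\le\E(u)$, so
\[
|w|^2\le C(I+P)\E(u)+Cb|B''(P)\xi|,\qquad[\,|w|^2]\le Cb^2 .
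\]
Since $\theta_j=u_j+\ell_0w_j$ and $r_j=(I-v_0\ell_0)w_j$,
\[
E(\xi)_i\le C\big((I+S)|w|^2\big)_i+C\sum_jS_{ij}(u_j-u_i)^2 .
\]
Applying the Cauchy--Schwarz inequality along paths of length $k$ yields
\[
\sum_j(P^k)_{ij}(u_j-u_i)^2\le k\sum_{l<k}(P^l\E(u))_i .
\]
As $\sum_k2^{-k}k^2<\infty$, \eqref{eq:energy} gives $[E(\xi)]\le Cb^2$.
\end{proof}

\subsection{The return map}

In the variables $x-\one\otimes\phi$ the nonlinear terms are not controlled by the disagreement, because a common phase shift contributes to them. We remove this defect by recording each oscillator at its own time of passage through a section.

Let $\epsilon:=\|x(0)-\one\otimes\phi(0)\|\le\epsilon_0$, with $\epsilon_0$ a small constant. Near the orbit the vector field is Lipschitz in $\|\cdot\|$, uniformly over $\G_d$. So the solution exists on $[-2,T+2]$, where $x$ and $\dot x$ stay within $C\epsilon$ of $\one\otimes\phi$ and $\one\otimes\dot\phi$. Fix $\eta\in(0,1)$ such that $\ell_0\dot\phi\ge3/4$ on $[-\eta,\eta]$. In this interval oscillator $j$ crosses the hyperplane $\phi(0)+\ker\ell_0$ exactly once, at a time that we call $-\theta_j$. Put
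\[
r_j:=x_j(-\theta_j)-\phi(0),\qquad\xi_j:=\theta_jv_0+r_j .
\]
Define $\xi^+$ in the same way from the crossings of $\phi(T)+\ker\ell_0$, which occur at times $T-\theta_j^+$. Then $\|\xi\|+\|\xi^+\|\le C\epsilon$. Velocities are bounded, so for $|s|\le\eta$,
\begin{equation}\label{eq:back}
|x_j(-s)-\phi(0)|\le|r_j|+C|\theta_j-s|\le C|\xi_j-sv_0| .
\end{equation}
The same holds at time $T$ with $\xi^+$ in place of $\xi$.

\begin{lemma}\label{lem:return}
If $\epsilon_0$ is small enough, then $|\xi^+-G(P)\xi|\le CE(\xi)$.
\end{lemma}

\begin{proof}
We have $I\le2S$ and $PS\le2S$. So for any entire $W$ with nonnegative coefficients,
\begin{equation}\label{eq:dom}
W(P)S\le W(2)S,\qquad W(P)\le2W(2)S .
\end{equation}

Fix a node $i$ and view the whole array by its clock:
\[
y_j(t):=x_j(t-\theta_i)-\phi(t),\qquad Y_j:=\max_{-1\le t\le T+1}|y_j(t)|^2 .
\]
Since $h$ vanishes on the diagonal, $|\dot y|\le C(I+P)|y|$. Gronwall's inequality and the Cauchy--Schwarz inequality give $Y\le Ce^{C(I+P)}|y(0)|^2$. By \eqref{eq:dom}, and by \eqref{eq:back} with $s=\theta_i$,
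\begin{equation}\label{eq:SY}
(SY)_i\le C(S|y(0)|^2)_i\le CE(\xi)_i .
\end{equation}
By Taylor's theorem, $y$ solves \eqref{eq:lin} up to a forcing term bounded by $C(I+P)Y$. The transition matrices of \eqref{eq:lin} over $[0,T]$ are dominated by $e^{C(I+P)}$, so
\begin{equation}\label{eq:yT}
|y(T)-G(P)y(0)|\le CSY .
\end{equation}

It remains to compare $y$ with $\xi$. Let $s_j:=\theta_i-\theta_j=O(\epsilon)$. By definition,
\[
r_j=\phi(s_j)-\phi(0)+y_j(s_j).
\]
Apply $\ell_0$. As $\ell_0r_j=0$ and $|s_j|\le\eta$, we get $s_j^2\le CY_j$. Expand the right side about $s_j=0$, using $|\dot y_j|^2\le C((I+P)Y)_j$. The result is
\[
\xi_j-\theta_iv_0=r_j-s_jv_0=y_j(0)+O\big(((I+P)Y)_j\big).
\]
The same computation at time $T$, with $\theta_i-\theta_j^+$ in place of $s_j$, gives
\[
\xi_j^+-\theta_iv_0=y_j(T)+O\big(((I+P)Y)_j\big).
\]
Now $G(P)(\one\otimes v_0)=\one\otimes v_0$, so the terms $\theta_iv_0$ cancel in $\xi^+-G(P)\xi$. By \eqref{eq:yT} and \eqref{eq:dom}, $|\xi^+-G(P)\xi|\le CSY$. Take the $i$th entry and use \eqref{eq:SY}.
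\end{proof}

\subsection{Synchronization and its speed}

The next lemma proves Theorem~\ref{thm:main}(a). Indeed, if $\dist(x(0))$ is small, then after a time at most $T$ and a translation by a multiple of $\omega$ the state is within $C\dist(x(0))$ of $\one\otimes\phi(0)$.

\begin{lemma}\label{lem:a}
There is $\delta_0>0$ such that for all $\Gamma\in\G_d$, if $\epsilon:=\|x(0)-\one\otimes\phi(0)\|\le\delta_0$, then for some $s$ with $|s|\le C\epsilon$,
\[
\|x(t)-\one\otimes\phi(t+s)\|\le Ce^{-ct/t_\Gamma}\epsilon\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
Let $\xi(N)$ record the crossings near time $NT$, and let $g(N):=\xi(N+1)-G(P)\xi(N)$. Write $g^N$ for the sequence $g(0),\dots,g(N-1),0,0,\dots$.

Suppose that $\xi(0),\dots,\xi(N)$ are defined and $[g^N]\le\epsilon$. This is true for $N=0$. Apply Proposition~\ref{prop:lin} with forcing $g^N$. The solution of that recursion agrees with $\xi$ up to time $N$, so $\|\xi(N)\|\le C\epsilon$. By \eqref{eq:back}, $x(NT)$ is within $C\epsilon\le\epsilon_0$ of $\one\otimes\phi(NT)$, and $\xi(N+1)$ is defined. Lemma~\ref{lem:return} gives $|g(s)|\le CE(\xi(s))$ for $s\le N$. Proposition~\ref{prop:lin} then gives $[g^{N+1}]\le C\epsilon^2$, which is at most $\epsilon$ if $\delta_0$ is small. The constants do not depend on $N$. By induction the solution is global, and
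\begin{equation}\label{eq:stable}
[g]\le C\epsilon^2,\qquad\|x(t)-\one\otimes\phi(t)\|\le C\epsilon\quad(t\ge0).
\end{equation}

Proposition~\ref{prop:lin} with zero initial value now gives $\|\xi(N)-G(P)^N\xi(0)\|\le C\epsilon^2$. Let $s_1$ be the first entry of $Q^N\theta(0)$, so that $|s_1|\le C\epsilon$. By Lemma~\ref{lem:fourier}(ii), \eqref{eq:mix} and \eqref{eq:back},
\[
\|x(NT-s_1)-\one\otimes\phi(NT)\|\le C\|\xi(N)-s_1\one\otimes v_0\|\le C\big(2^{-N/(dt_\Gamma)}+N^{-1/4}+\epsilon\big)\epsilon .
\]
Recall that $t_\Gamma\ge c$. Take $N=\lceil C_1t_\Gamma\rceil$ with $C_1$ a large constant, and decrease $\delta_0$. The right side is then at most $\epsilon/2$.

Restart at time $NT-s_1$ and repeat. This produces shifts with $|s_k|\le C2^{-k}\epsilon$, and the $k$th restart occurs at time $t_k=kNT-s_1-\dots-s_k\le Ckt_\Gamma$. By \eqref{eq:stable},
\[
\|x(t)-\one\otimes\phi(t+s_1+\dots+s_k)\|\le C2^{-k}\epsilon\qquad(t\ge t_k).
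\]
The lemma follows with $s=\sum_ks_k$.
\end{proof}

We turn to Theorem~\ref{thm:main}(b).

\begin{lemma}
If $t_\Gamma$ exceeds a constant, there is $N\ge ct_\Gamma$ such that solutions with arbitrarily small $\dist(x(0))>0$ satisfy $\dist(x(NT))\ge\dist(x(0))/3$.
\end{lemma}

\begin{proof}
We first show that, for $N$ larger than a constant, $\kappa(Q^N)\le1/2$ implies $t_\Gamma\le C_2N$. Write $q(z)^N=\sum_k\pi_kz^k$ and let $\mathcal I:=\{k:|k-\nu N|\le3\sigma\sqrt N\}$. By \eqref{eq:match}, $\pi_k\le C/\sqrt N$. By Chebyshev's inequality, $\sum_{k\notin\mathcal I}\pi_k\le1/9$. By Stirling's formula, the Poisson weights with mean $\nu N$ are at least $c/\sqrt N$ on $\mathcal I$. Hence
\[
e^{\nu N\Gamma/d}\ge c\sum_{k\in\mathcal I}\pi_kP^k .
\]
If $\kappa(Q^N)\le1/2$, then \eqref{eq:dob} gives $1-\kappa(e^{\nu N\Gamma/d})\ge c(1/2-2/9)$. Submultiplicativity gives $t_\Gamma\le C_2N$.

Now let $N$ be the largest integer below $t_\Gamma/C_2$. Then $\kappa(Q^N)>1/2$, so some $u$ with $\|u\|\le1$ has $\osc(Q^Nu)>1$. Start from $x(0)=\one\otimes\phi(0)+\epsilon u\otimes v_0$, so that $0<\dist(x(0))\le\epsilon|v_0|$. By Lemma~\ref{lem:fourier}(ii), for fixed $\Gamma$ and $\epsilon\to0$,
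\[
x(NT)=\one\otimes\phi(NT)+\epsilon(Q^Nu)\otimes v_0+O(\epsilon N^{-1/4})+o(\epsilon).
\]
If $t_\Gamma$ is large and $\epsilon$ small, two oscillators differ by at least $\frac23\epsilon|v_0|$. Thus $\dist(x(NT))\ge\epsilon|v_0|/3$.
\end{proof}

\section{Cases when synchronization is not uniform}\label{sec:neg}

Fix $d>d_*$. We use two classical facts. First, the logarithm of the spectral radius of a holomorphic matrix function is subharmonic \cite{ves}. Second, if a periodic orbit of a $C^1$ vector field has a Floquet multiplier of modulus greater than one, then some solution not on the orbit approaches it exponentially as $t\to-\infty$ \cite[Ch.~IX]{hartman}. When $\omega\neq0$ we apply this modulo $\one\otimes\omega$.

For $0\le a<1$, the {\em $a$-cycle} is the cycle in which node $m$ listens to $m+1$ with weight $(1-a)d$ and to $m-1$ with weight $ad$. The case $a=0$ of the next lemma gives Theorem~\ref{thm:main}(c).

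\begin{lemma}\label{lem:cycle}
For every large $p_0$ and every $a$ small enough, the array on the $a$-cycle with $p_0$ nodes has a solution $x^*$ such that $\dist(x^*(0))>0$ and, for some $c>0$,
\[
\dist(x^*(t))\le e^{ct}\qquad(t\le0).
\]
\end{lemma}

\begin{proof}
Suppose that $\Lambda\le0$ on the boundary of $D_d$. By the maximum principle, $\Lambda\le0$ on $D_d$. Since $d>d_*$, the value $0$ is attained in $D_d$, so $\Lambda\equiv0$ there. Near $0$ the function $\Lambda=\re\mu$ is harmonic, so it vanishes identically near $0$, against (A3). Hence $\Lambda>0$ on an open arc of the boundary.

The $a$-cycle is circulant, with eigenvalues $d((1-a)z+a\bar z-1)$, where $z^{p_0}=1$. For $a=0$ and $p_0$ large, one of them lies on that arc. By continuity $\Lambda$ remains positive at this eigenvalue for small $a$. So the synchronous orbit has a multiplier of modulus greater than one. The second fact above, and a shift of time, give $x^*$.
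\end{proof}

The following lemma transfers this instability to graphs without cycles. An {\em $a$-chain} of length $L$ has nodes $1,\dots,L$ and the weights of the $a$-cycle, with the edges between $L$ and $1$ removed.

\begin{lemma}\label{lem:chain}
Let $p_0$ and $a$ be as in Lemma~\ref{lem:cycle}. There are $\varepsilon,c>0$ such that on every sufficiently long $a$-chain some solution with $\dist(x(0))\le e^{-cL}$ reaches distance $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\varepsilon:=\dist(x^*(0))/2$, and extend $x^*_m$ periodically in $m$. Put $t_1:=c_1L$, with $c_1>0$ to be chosen, and start the chain from $x_m(0)=x_m^*(-t_1)$. Then $\dist(x(0))\le e^{-cL}$.

Suppose that $\dist(x(t))<\varepsilon$ on $[0,t_1]$, and let $e_m(t):=|x_m(t)-x^*_m(t-t_1)|$. Both solutions have bounded velocities, so $e_m(t)\le Ct$. For $1<m<L$ they satisfy the same equation, so
\[
e_m(t)\le C\int_0^t(e_{m-1}+e_m+e_{m+1})\,ds .
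\]
By induction, $e_m(t)\le(3Ct)^{l+1}/(l+1)!$ if $m$ is at least $l$ steps from both ends. Take $l=\lfloor L/3\rfloor$. If $c_1$ is small, this bound tends to zero at $t=t_1$ as $L\to\infty$. It applies to $p_0$ consecutive nodes in the middle of the chain. Hence $\dist(x(t_1))\ge2\varepsilon-o(1)$, a contradiction.
\end{proof}

The $0$-chain is the directed path, which proves Theorem~\ref{thm:main}(d). For (e), take a complete $k$-ary tree with $L$ levels and symmetric weights $d/(k+1)$. It belongs to $\G_d$. States that are constant on each level remain so, and they evolve as the $a$-chain with $a=1/(k+1)$. Fix $k$ so large that Lemma~\ref{lem:chain} applies. Since $p\le k^L$, we have $e^{-cL}\le p^{-c/\ln k}$. This completes the proof of Theorem~\ref{thm:main}.

The nonzero eigenvalues of the path all equal $-d$, and those of the tree are real. For the rotators \eqref{eq:rot}, therefore, every network in (d) and (e) passes the eigenvalue test. Part (e) also shows that the loss of uniformity does not require a non-normal interconnection.

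\section{Two neutral directions}\label{sec:two}

The linear result of \cite{tuna} allows any number of neutral modes, whereas (A2) allows one. This restriction cannot be removed. Take $n=2$, $f\equiv(1,0)$, $\phi(t)=(t,0)$, $T=1$ and
\[
h\big((\alpha,\psi),(\alpha',\psi')\big)=\big(\tfrac12(\alpha'-\alpha)+(\psi'-\psi)^2,\ \psi'-\psi\big).
\]
Here $F(0)=I$, and $\Lambda<0$ on the whole open left half-plane. The linearized array consists of two consensus equations, and it is uniformly bounded over all graphs.

\begin{theorem}
For this system there is $c>0$ with the following property. On every sufficiently long directed path with $p$ nodes and unit weights, and for every $\delta>0$, some solution with $\dist(x(0))\le\delta$ reaches distance $c\delta^2\ln p$.
\end{theorem}

\begin{proof}
Number the nodes $0,\dots,p-1$, with $m$ listening to $m+1$, and write $x_m=(t+\alpha_m,\psi_m)$. Take $\alpha(0)=0$ and $\psi_{p-1}(0)=0$, and set $\alpha_m=\psi_m=0$ for $m\ge p$. Then $\alpha_{p-1}\equiv0$. Let $J$ be the largest integer with $t_*:=16^J<p$. Variation of constants gives
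\[
\psi_m(t)=\mathbb E\,\psi_{m+Y}(0),\qquad\alpha_0(t_*)=\int_0^{t_*}\mathbb E\,|\psi_{X+1}(t)-\psi_X(t)|^2\,dt,
\]
where $Y$ and $X$ are Poisson variables with means $t$ and $(t_*-t)/2$. We may allow complex $\psi(0)$ in these formulas, since its real or its imaginary part yields at least half of the integral.

For $J+3\le k\le2J-1$ let $t_k:=4^k$, and choose $z_k$ with $|z_k|=1$ and $|z_k-1|^2=1/t_k$. The blocks
\[
\mathcal B_k:=\{m:t_k/3<m-t_*/2\le4t_k/3\}
\]
are disjoint and lie below $p-1$. Put $\psi_m(0)=\delta z_k^m$ on $\mathcal B_k$, and $\psi_m(0)=0$ elsewhere.

Let $t_k\le t\le2t_k$. By Chebyshev's inequality, $|X-\mathbb EX|\le t_k/24$ with probability at least $1/2$. Let $m$ be such a value of $X$. Both $m+Y$ and $m+1+Y$ lie in $\mathcal B_k$ unless $|Y-t|>t_k/12$, an event of probability $O(1/t_k)$. Comparing with the data $\delta z_k^m$ on all nodes gives, for large $J$,
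\[
|\psi_{m+1}(t)-\psi_m(t)|\ge\delta t_k^{-1/2}e^{-t/(2t_k)}-O(\delta/t_k)\ge\tfrac14\delta t_k^{-1/2}.
\]
Each of the $J-3$ disjoint intervals $[t_k,2t_k]$ thus contributes at least $\delta^2/32$ to the integral. So some real initial state gives $\alpha_0(t_*)-\alpha_{p-1}(t_*)\ge(J-3)\delta^2/64$.
\end{proof}

The two neutral modes travel along the path at different speeds. No single random walk matches both, and the telescoping that led to \eqref{eq:energy} is lost.

\section{Conclusion}

For identical oscillators with an exponentially stable orbit, we have determined when the synchronous state has a neighbourhood of attraction, with bounded overshoot, that does not depend on the network. The master stability function decides this, provided that it is tested on a disc and not only at the eigenvalues. Table~\ref{tab} collects the results. Two points are not settled. We make no claim at $d=d_*$. Also, for $d>d_*$ we prove that tiny perturbations grow to a fixed size on paths and trees, but not what happens to them afterwards.

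\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
Networks & $d<d_*$ & $d>d_*$\\\hline
all of $\G_d$ & bounded below & not bounded below\\
long directed cycles & bounded below & zero\\
directed paths & bounded below & $O(e^{-cp})$\\
undirected $k$-ary trees, $k$ large & bounded below & $O(p^{-c})$
\end{tabular}
\caption{Radius of the initial perturbations for which solutions stay in a small fixed neighbourhood of the synchronous orbit.}\label{tab}
\end{table}

\begin{thebibliography}{99}
\bibitem{bbh} I.~Belykh, V.~Belykh, M.~Hasler. Generalized connection graph method for synchronization in asymmetrical networks. {\em Physica D} 224, 2006.
\bibitem{br} J.~J.~Bramburger. Stability of infinite systems of coupled oscillators via random walks on weighted graphs. {\em Trans. Amer. Math. Soc.} 372, 2019.
\bibitem{btw} P.~Brenner, V.~Thom\'ee, L.~B.~Wahlbin. {\em Besov Spaces and Applications to Difference Methods for Initial Value Problems}. Springer, 1975.
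\bibitem{dk} R.~J.~Deissler, K.~Kaneko. Velocity-dependent Lyapunov exponents as a measure of chaos for open-flow systems. {\em Phys. Lett. A} 119, 1987.
\bibitem{dr} B.~de Rijk. Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\rm ub}$-perturbations. arXiv:2205.04272.
\bibitem{drw} B.~de Rijk, J.~van Winden. Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations. arXiv:2601.05832.
\bibitem{dsss} A.~Doelman, B.~Sandstede, A.~Scheel, G.~Schneider. The dynamics of modulated wave trains. {\em Mem. Amer. Math. Soc.} 199, 2009.
\bibitem{db} F.~D\"orfler, F.~Bullo. Synchronization in complex networks of phase oscillators: a survey. {\em Automatica} 50, 2014.
\bibitem{fb} J.~Fish, E.~M.~Bollt. Non-normality, optimality and synchronization. arXiv:2202.00156.
\bibitem{gs} T.~Gallay, A.~Scheel. Diffusive stability of oscillations in reaction-diffusion systems. {\em Trans. Amer. Math. Soc.} 363, 2011.
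\bibitem{hartman} P.~Hartman. {\em Ordinary Differential Equations}. Wiley, 1964.
\bibitem{kt} H.~Koch, D.~Tataru. Well-posedness for the Navier--Stokes equations. {\em Adv. Math.} 157, 2001.
\bibitem{lfm} Z.~Lin, B.~Francis, M.~Maggiore. State agreement for continuous-time coupled nonlinear systems. {\em SIAM J. Control Optim.} 46, 2007.
\bibitem{mrs} J.~Monteil, G.~Russo, R.~Shorten. On $\mathcal L_\infty$ string stability of nonlinear bidirectional asymmetric heterogeneous platoon systems. {\em Automatica} 105, 2019.
\bibitem{mcga} R.~Muolo, T.~Carletti, J.~P.~Gleeson, M.~Asllani. Synchronization dynamics in non-normal networks: the trade-off for optimality. arXiv:2012.02145. Reply to comment, arXiv:2112.08700.
\bibitem{nm} T.~Nishikawa, A.~E.~Motter. Synchronization is optimal in nondiagonalizable networks. {\em Phys. Rev. E} 73, 2006.
\bibitem{nmp} T.~Nishikawa, A.~E.~Motter, L.~M.~Pecora. Comment on ``Synchronization dynamics in non-normal networks: the trade-off for optimality''. arXiv:2110.14069.
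\bibitem{pc} L.~M.~Pecora, T.~L.~Carroll. Master stability functions for synchronized coupled systems. {\em Phys. Rev. Lett.} 80, 1998.
\bibitem{perv} T.~Pereira, J.~Eldering, M.~Rasmussen, A.~Veneziani. Towards a theory for diffusive coupling functions allowing persistent synchronization. {\em Nonlinearity} 27, 2014.
\bibitem{prk} A.~Pikovsky, M.~Rosenblum, J.~Kurths. {\em Synchronization: A Universal Concept in Nonlinear Sciences}. Cambridge University Press, 2001.
\bibitem{seneta} E.~Seneta. {\em Non-negative Matrices and Markov Chains}. Springer, 1981.
\bibitem{sn} F.~Sorrentino, C.~Nathe. Comment on ``Synchronization dynamics in non-normal networks: the trade-off for optimality''. arXiv:2201.09872.
\bibitem{th} V.~Thom\'ee. Stability of difference schemes in the maximum-norm. {\em J. Differential Equations} 1, 1965.
\bibitem{tuna} S.~E.~Tuna. Conditions for synchronizability in arrays of coupled linear systems. {\em IEEE Trans. Automat. Control} 54, 2009. arXiv:0811.3530.
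\bibitem{ves} E.~Vesentini. On the subharmonicity of the spectral radius. {\em Boll. Un. Mat. Ital.} (4) 1, 1968.
\bibitem{wc} C.~W.~Wu, L.~O.~Chua. Synchronization in an array of linearly coupled dynamical systems. {\em IEEE Trans. Circuits Syst. I} 42, 1995.
\end{thebibliography}
\end{document}
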